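\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Counting Bad Trips:\\ A Short Proof of the Approximation Bounds for TTP-2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao and Xiao proved that the traveling tournament problem with $n$ teams and trips of length at most two can be approximated within $1+3/n$ when $n/2$ is even and within $1+5/n$ when $n/2$ is odd. We give a short, self-contained proof that includes their lower-order terms. The cost analysis reduces to counting trips of one kind. For odd $n/2$, previously the hard case, the schedule is a circle-method round robin followed by its mirror image, with two days exchanged. For even $n/2$ it is given by one formula. The same arguments improve the ratios to $1+5/(2n)$ and $1+15/(4n)$, and the deterministic running time from $O(n^4)$ to $O(n^3)$.
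\end{abstract}

\section{Introduction}

An instance of TTP-2 consists of $n=2m$ teams and a symmetric, nonnegative distance $d$ between their venues that satisfies the triangle inequality. A schedule has $2n-2$ days, and every team plays once a day. It is \emph{feasible} if
\begin{itemize}
\item every team visits every other team exactly once;
\item no two teams meet on consecutive days;
\item no team has three consecutive home games or three consecutive away games.
\end{itemize}
Teams start and finish at home and travel directly from each game to the next. The goal is a feasible schedule of minimum total travel. We write $A$ for an away game and $H$ for a home game.

\paragraph{Previous results.}
For even $m$, Thielen and Westphal \cite{TW} obtained the ratio $1+16/n$, and Xiao and Kou \cite{XK} about $1+4/n$. For odd $m$, the ratio $3/2+O(1/n)$ of \cite{TW} was improved to $1+24/n$ by Imahori \cite{I} and to about $1+12/n$ by Zhao and Xiao \cite{ZX21}. To our knowledge the best ratios are those of Zhao and Xiao \cite{ZX}; see also the survey \cite{survey}. Their main theorem gives, for $n\ge 8$,
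\begin{align}
1+\frac3n-\frac{10}{n(n-2)}&=1+\frac{3n-16}{n(n-2)} &&\text{for even } m,\label{zxeven}\\
1+\frac5n-\frac{10}{n(n-2)}&=1+\frac{5n-20}{n(n-2)} &&\text{for odd } m,\label{zxodd}
\end{align}
in expectation in time $O(n^3)$, or deterministically in time $O(n^4)$. They also give a recursive refinement, which lowers $3n-16$ to at most $3n-24$ when $8\mid n$ and $n\ge16$. For odd $m$, Kanaya and Takazawa \cite{KT} used the schedule of \cite{ZX} to obtain $1+9/n$ deterministically in time $O(n^3)$.

\paragraph{What is new.}
We give a short proof of the following theorem.

\begin{theorem}\label{main}
TTP-2 has a deterministic $O(n^3)$-time algorithm with approximation ratio $1+\frac{b}{n(n-2)}$, where
\begin{enumerate}
\item[(a)] $b=(15n-34)/4$ if $n\equiv2\pmod4$ and $n\ge10$;
\item[(b)] $b=3n-16$ if $n\equiv0\pmod4$ and $n\ge8$;
\item[(c)] $b=n+4\lceil 3n/8\rceil-16\le 5n/2-14$ if $n\equiv0\pmod4$ and $n\ge16$.
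\end{enumerate}
\end{theorem}

Since $(15n-34)/4<5n-20$ for $n\ge10$, parts (a) and (b) imply \eqref{zxeven} and \eqref{zxodd}. They are proved in Sections \ref{reduction}--\ref{even}, and the only outside result used is that a minimum-weight perfect matching can be found in time $O(n^3)$ \cite{Lawler}. Section \ref{two} proves (c) and shows that it covers the recursive refinement for every $n$.

The proof is simpler than that of \cite{ZX} in three ways.
\begin{itemize}
\item Distances occur only in Lemma~\ref{count}. After it we only count trips, and no itineraries have to be compared.
\item For odd $m$, the proof in \cite{ZX} uses six-team gadgets with eight types of day, a separate six-day ending, a case split modulo $8$, and cost calculations for six classes of teams. Our schedule is different: it has two venue rules and one exchange of days.
\item For even $m$, one block formula replaces the four kinds of ``super-game'', and consecutive blocks fit together by construction.
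\end{itemize}

\paragraph{Borrowed ideas.}
The lower bound is due to Campbell and Chen \cite{CC}. Pairing the teams by a minimum matching and scheduling pairs in four-day blocks follows \cite{TW,XK,ZX}. Random labeling and its derandomization follow \cite{MMI,ZX}. The schedule for (b) is essentially that of \cite{ZX}; only its description and analysis are new. Circle schedules with modified venues were used for longer trips in \cite{FIMM,YIMM}. Opening the second half of a season with the last two rounds of the first half is a known device; see \cite{WN}.

\section{It suffices to count bad trips}\label{reduction}

A \emph{trip} of a team $v$ is a maximal sequence of consecutive away games of $v$. Its \emph{link} is $\{u,w\}$ if it visits two teams $u,w$, and $\{v,u\}$ if it visits only $u$.

A \emph{template} is a feasible schedule on $n$ abstract teams that are divided into $m$ \emph{pairs} of \emph{partners}. A trip is \emph{good} if its link is one of these pairs, and \emph{bad} otherwise. So a good trip visits both members of a pair, or visits only the traveler's own partner.

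\begin{lemma}\label{count}
Given a template with at most $b=O(n)$ bad trips, a $\bigl(1+\frac{b}{n(n-2)}\bigr)$-approximate schedule for any $n$-team instance can be found deterministically in time $O(n^3)$.
\end{lemma}

\begin{proof}
Let $M$ be a minimum-weight perfect matching of the venues. Put $\Delta=\sum_v\sum_{u\ne v}d(v,u)$ and $\LB=\Delta+n\,d(M)$. The length of a trip of $v$ is the sum of the distances from $v$ to its hosts, plus the length of its link. Hence every feasible schedule costs
\begin{equation}\label{cost}
\Delta+\text{(total length of the links of all trips)}.
\end{equation}
The links of $v$ cover every other team once, and so cover $v$ an odd number of times. Keep one link at $v$ and shortcut the others two at a time, replacing $vu,vw$ by $uw$. The result is a perfect matching, so the links of $v$ have total length at least $d(M)$. Thus the optimum is at least $\LB$.

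Assign the template's teams to the venues by a uniformly random bijection that takes pairs to edges of $M$. The good links of any one team become distinct edges of $M$. By \eqref{cost} the cost is at most $\LB+W$, where $W$ is the total length of the links of bad trips. Each such link is uniformly distributed over the $n(n-2)/2$ edges outside $M$, whose total length is at most $\Delta/2$. Therefore
\[
\mathbb{E}W\le\frac{b\,\Delta}{n(n-2)}\le\frac{b}{n(n-2)}\,\LB .
\]

To derandomize, place the pairs one at a time. Among the at most $n$ ways to place the next pair, choose one that minimizes the conditional expectation of $W$. This expectation never increases. To compute it, let $U$ be the set of unused venues and maintain $r(x)=\sum_{y\in U,\;xy\notin M}d(x,y)$ for all $x$. A bad link has known length if both ends are placed. Its expected length is $r(x)/|U|$ if just one end is placed, at $x$, and $\sum_{x\in U}r(x)/(|U|(|U|-2))$ if neither is. Each of the $O(n^2)$ trial placements thus takes time $O(n+b)$, including the update of $r$.
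\end{proof}

It remains to construct templates with few bad trips.

\section{Odd $m$: a circle schedule and its mirror image}\label{odd}

Let $m\ge5$ be odd and $N=2m-1$. The teams are $0,1,\dots,N-1$ and $\infty$. The pairs are $\{0,\infty\}$ and $Q_a=\{2a-1,2a\}$ for $1\le a<m$. Put $Q_0=\{0\}$, and call $Q_0,\dots,Q_{m-1}$ the \emph{groups}, with indices modulo $m$. Call the teams $1,\dots,N-1$ \emph{ordinary}.

We use the circle method. In round $R_t$, for $t\in\Z_N$, team $i$ meets $t-i \bmod N$, except that the team with $2i\equiv t$ meets $\infty$. Any two teams meet in exactly one round. Writing $u\to v$ for ``$u$ visits $v$'', choose the venues as follows.
\begin{enumerate}
\item The members of $Q_a$ visit the members of $Q_{a+1},Q_{a+3},\dots,Q_{a+m-2}$.
\item $2a\to 2a-1\to\infty\to 2a$ for $1\le a<m$, and $\infty\to0$.
\end{enumerate}
Since $m$ is odd, rule 1 gives exactly one venue to each game between different groups.

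A \emph{run} of a team is a maximal sequence of its consecutive games that are all at home or all away. We name a run by its set of opponents, and call it good or bad as if it were a trip.

\paragraph{Step 1: the runs of one round robin.}
First read the rounds cyclically. An ordinary team $i\in Q_a$ meets $0,1,\dots,N-1$ in cyclic order, with $\infty$ in place of itself. By rule 2 it plays $A,H$ in the two positions of its own group. By rule 1 it then plays away against $Q_{a+1}$, at home against $Q_{a+2}$, and so on, ending at home against $Q_{a-1}$. Its cyclic runs are therefore its partner alone, $\{\infty\}$, and the groups other than $Q_a$. Only two of these are bad, namely $\{0\}$ and $\{\infty\}$.

Now cut the cycle and read the rounds in the order $R_{-1},R_0,\dots,R_{N-2}$. Table~\ref{ex} shows an example. The list of opponents of a team $i\neq\infty$ now starts at position $N-1-i$, which has the same parity as $i$.
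\begin{itemize}
\item \emph{Odd $i$.} The list starts at the first member of a two-team group. This is not the group of $i$, because $N-1-i=i$ would make $i=m-1$ even. So the first run has length two, no run is cut, and there are $2$ bad runs.

\item \emph{Even $i=2a>0$.} The list starts at the last member of a group and continues with $Q_{m-a}$, which is neither $Q_0$ nor $Q_a$. So the team begins $HAAH$ or $AHHA$. At most one run is cut in two, so there are at most $4$ bad runs. The teams $N-1$ and $m-1$ start with the one-game cyclic runs $\{0\}$ and $\{\infty\}$, respectively, so these two teams have only $2$.

\item \emph{Team $0$.} Its runs are $\{N-1,\infty\},Q_1,\dots,Q_{m-2},\{N-2\}$, of which $2$ are bad.

\item \emph{Team $\infty$.} For $k=0,1,\dots$ it meets $m-1+k$ in round $2k-1$ and $k$ in round $2k$. Both have the parity of $k$, and $\infty$ visits exactly the even teams. So it plays $AA\,HH\cdots AA\,HH\,A$ and has $m$ runs.
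\end{itemize}
All runs have length at most two, and the number of bad runs is at most
\[
2(m-1)+\bigl(4(m-1)-4\bigr)+2+m=7m-8 .
\]
Moreover, every team except the $m-1$ even ordinary teams begins with a run of length two.

\begin{table}[t]
\[
\begin{array}{c|lllllllll}
 &R_{-1}&R_0&R_1&R_2&R_3&R_4&R_5&R_6&R_7\\ \hline
0&8&\infty&1^*&2^*&3&4&5^*&6^*&7\\
1&7^*&8^*&0&\infty^*&2&3^*&4^*&5&6\\
2&6&7^*&8^*&0&1^*&\infty&3^*&4^*&5\\
3&5^*&6^*&7&8&0^*&1&2&\infty^*&4\\
4&\infty&5^*&6^*&7&8&0^*&1&2&3^*\\
5&3&4&\infty^*&6&7^*&8^*&0&1^*&2^*\\
6&2^*&3&4&5^*&\infty&7^*&8^*&0&1^*\\
7&1&2&3^*&4^*&5&6&\infty^*&8&0^*\\
8&0^*&1&2&3^*&4^*&5&6&7^*&\infty\\
\infty&4^*&0^*&5&1&6^*&2^*&7&3&8^*
\end{array}
\]
\caption{The round robin for $n=10$. A star marks an away game.}\label{ex}
\end{table}

\paragraph{Step 2: mirror, and exchange two days.}
Let $\bar R_t$ be $R_t$ with all venues reversed, and consider the double round robin
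\[
R_{N-2},\dots,R_1,R_0,R_{-1}\ \big|\ \bar R_{-1},\bar R_0,\bar R_1,\dots,\bar R_{N-2}.
\]
Every team switches between home and away at the bar. So each run of Step 1 occurs once as a trip and once as a home stand, and there are at most $7m-8$ bad trips. The only violation of feasibility is the repeated meeting at the bar. To remove it, \emph{exchange $\bar R_{-1}$ and $\bar R_0$}. Consecutive days now always come from different rounds.

A team whose first run has length two keeps its home/away pattern and its links. For an even ordinary team, the eight central days change in one of two ways:
\[
HAAH\,|\,AHHA\ \longmapsto\ HAAH\,|\,HAHA,
\qquad
AHHA\,|\,HAAH\ \longmapsto\ AHHA\,|\,AHAH .
\]
Neither creates three equal letters in a row, so the new schedule is feasible.

In the first case the trips do not change. In the second, two trips are replaced by two others. One of the old trips, the single game in $R_{-1}$, was already bad: its host is even or $\infty$, whereas the traveler's partner is odd. So the team gains at most one bad trip.

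The even ordinary teams are exactly the teams that switch between home and away from $R_{-1}$ to $R_0$. Both rounds have $m$ away teams, so each of the two cases occurs $(m-1)/2$ times. The template thus has at most
\[
7m-8+\frac{m-1}{2}=\frac{15n-34}{4}
\]
bad trips. With Lemma~\ref{count}, this proves Theorem~\ref{main}(a). \qed

\section{Even $m$: one kind of block}\label{even}

A \emph{signing} of a set gives each element a sign $\pm1$. It \emph{fits} a matching if the two ends of every edge have opposite signs. If $\alpha$ fits a perfect matching $R$ of the teams, let $R^\alpha$ be the day on which the positive end of each edge visits the negative end.

\begin{lemma}\label{blocks}
Let $m\ge4$, and let $F_1,\dots,F_{m-1}$ be perfect matchings that partition the edges of $K_m$. For $1\le k\le m-2$ let $\sigma_k$ be a signing that fits both $F_k$ and $F_{k+1}$. Let $f$ be the total number of \emph{drops}, meaning changes of a vertex from $+$ to $-$, along the sequence $\sigma_1,\dots,\sigma_{m-3}$. Then there is a template with $n+4f$ bad trips.
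\end{lemma}

\begin{proof}
For each vertex $a$ of $K_m$ take a pair of teams $(a,+),(a,-)$, and let $P$ be the matching of partners. The matchings $P$ and
\[
S_k=\{(a,s)(a',s): aa'\in F_k,\ s=\pm\},\qquad
X_k=\{(a,s)(a',-s): aa'\in F_k,\ s=\pm\}
\]
partition the edges of the complete graph on the teams. A signing $\sigma$ that fits $F_k$ also fits $S_k$ and $X_k$ if we put $\sigma(a,s)=\sigma(a)$. The signing $\eps(a,s)=s$ fits $P$ and every $X_k$. Define the four-day block
\[
B_k(\alpha,\beta)=S_k^{\alpha},\ X_k^{\beta},\ S_k^{-\alpha},\ X_k^{-\beta}.
\]
With $\sigma_0=\sigma_1$, the schedule is
\[
B_1(\sigma_0,\sigma_1)\ \big|\ \cdots\ \big|\ B_{m-3}(\sigma_{m-4},\sigma_{m-3})\ \big|\ B_{m-2}(\sigma_{m-3},\eps)\ \big|\ P^{\eps},\,B_{m-1}(\sigma_{m-2},-\eps),\,P^{-\eps}.
\]
Each matching occurs twice, with opposite signings and on nonconsecutive days. The two days next to any bar also have opposite signings. So no trip or home stand crosses a bar, and we can check the pieces separately.

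On any two consecutive days of a block, a team meets the two members of one pair. In $B_k(\alpha,\beta)$, a team with $\alpha=+$ and $\beta=-$ plays $AHHA$ and makes two bad trips. Every other team plays $AAHH$, $HAAH$ or $HHAA$ and makes one good trip. The pattern $AHHA$ occurs $2f$ times in the first $m-3$ blocks, twice for each drop, and $n/4$ times in block $m-2$.

In the last piece, a team with $(\eps,\sigma_{m-2})=(+,+),\ (+,-),\ (-,+),\ (-,-)$ plays, respectively,
\[
A\,AHHA\,H,\qquad A\,HHAA\,H,\qquad H\,AAHH\,A,\qquad H\,HAAH\,A,
\]
where the first and last games are against its partner. The $n/4$ teams of the first kind make two bad trips each, and the others make none.

None of these patterns has three equal letters in a row. So the schedule is feasible, and it has $2(2f+n/4+n/4)=n+4f$ bad trips.
\end{proof}

The signings we need come from one formula. For integers $q\ge2$ and $t$, and for $i\in\Z_q$, put
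\[
c_t(i)=(-1)^{\lfloor (t-2i)/q\rfloor}.
\]
This does not depend on the representative of $i$, and it has two properties.
\begin{enumerate}
\item[(i)] $c_{t-1}(i)\ne c_t(i)$ if and only if $2i\equiv t\pmod q$.
\item[(ii)] If $i+j\equiv t$ and $i\not\equiv j\pmod q$, then both $c_t$ and $c_{t-1}$ give $i$ and $j$ opposite signs.
\end{enumerate}
Property (i) is immediate. For (ii), take $j=t-i$. Then $z=(t-2i)/q$ is not an integer, $(t-2j)/q=-z$, and $\lfloor z\rfloor+\lfloor -z\rfloor=-1$. This proves the claim for $c_t$, and (i) transfers it to $c_{t-1}$.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Take $q=m-1$ and use the circle method on $\Z_q\cup\{\infty\}$. That is, $F_t$ joins $i$ to $t-i$, except that it joins the vertex with $2i\equiv t$ to $\infty$. By (ii), $c_t$ fits all edges of $F_t$ and $F_{t+1}$ that avoid $\infty$. In both matchings the neighbor of $\infty$ must therefore have sign $\sum_i c_t(i)$. Giving $\infty$ the opposite sign extends $c_t$ to a signing $\sigma_t$ that fits $F_t$ and $F_{t+1}$.

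By (i), $\sigma_{t-1}$ and $\sigma_t$ differ only at the two ends of one edge of $F_t$, and only one of these ends can drop. Hence $f\le m-4$ and $n+4f\le3n-16$. Apply Lemmas \ref{blocks} and \ref{count}.
\end{proof}

This completes the proof of \eqref{zxeven} and \eqref{zxodd}.

\section{A refinement: two circles instead of one}\label{two}

We use K\H{o}nig's theorem that the edges of a regular bipartite graph can be partitioned into perfect matchings. The usual alternating-path proof finds the partition in time $O(|V|\,|E|)$.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $m=2h$ with $h\ge4$, take $q=h$, and name the vertices of $K_m$ as $x_i,y_i$ for $i\in\Z_h$. For $0\le t<h$, let the perfect matching $G_t$ consist of the edges $x_ix_j$ and $y_iy_j$ with $i+j\equiv t$ and $i\ne j$, together with the \emph{rungs} $x_iy_i$ with $2i\equiv t$. Put $\gamma_t(x_i)=c_t(i)$ and $\gamma_t(y_i)=-c_t(i)$. By (ii), $\gamma_t$ fits $G_t$ and $G_{t+1}$. By (i), passing from $\gamma_{t-1}$ to $\gamma_t$ causes one drop for each rung of $G_t$.

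The unused edges are the $x_iy_j$ with $i\ne j$. The signing $c_0$ is negative exactly at $i=1,\dots,\lfloor h/2\rfloor$, so both of its sign classes have at least two elements. Let $\pi$ permute each class cyclically. Then $\Pi=\{x_iy_{\pi(i)}:i\in\Z_h\}$ is a perfect matching of unused edges, and $\gamma_0$ fits it. By K\H{o}nig's theorem the remaining edges split into perfect matchings $E_1,\dots,E_{h-2}$. Let $\tau$ be positive on all $x_i$ and negative on all $y_i$; it fits $\Pi$ and every $E_k$. Apply Lemma~\ref{blocks} to
\[
\begin{array}{c|ccccccccc}
F_k&E_1&\cdots&E_{h-2}&\Pi&G_0&G_1&\cdots&G_{h-2}&G_{h-1}\\ \hline
\sigma_k&\tau&\cdots&\tau&\gamma_0&\gamma_0&\gamma_1&\cdots&\gamma_{h-2}&
\end{array}
\]
There are $\lfloor h/2\rfloor$ drops from $\tau$ to $\gamma_0$. Since $\sigma_{m-3}=\gamma_{h-3}$, the other drops correspond to the rungs outside $G_0$, $G_{h-2}$ and $G_{h-1}$. These three matchings contain three of the $h$ rungs if $h$ is odd, and four if $h$ is even. In both cases $f=\lceil3h/2\rceil-4$. As $h=n/4$, Lemma~\ref{count} gives (c).
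\end{proof}

\paragraph{Comparison with the recursive bound.}
The refinement in \cite{ZX} has $b=n+4L(n)$. Here $L(n)$ is the minimum, over all $p\ge1$ with $4p\mid n$ and $8p\le n$, of
\[
L_1(n)=\frac n2-4,\qquad L_p(n)=\frac n2-3p+\frac{n}{4p}\,L(4p)\quad(p\ge2).
\]
For $n=8$ and $n=12$ this is the bound (b). To see that (c) is at least as good for all larger $n$, we show by induction on $h\ge2$ that the integer $L(4h)$ is at least $3h/2-4$. The term $L_1(4h)=2h-4$ satisfies this bound. For $2\le p\le h/2$ we have $L(4p)\ge p-2$, because $L(8)=0$ and, for $p\ge3$, $L(4p)\ge\lceil3p/2\rceil-4$ by induction. Hence
\[
L_p(4h)\ge 2h-3p+2(p-2)=2h-p-4\ge 3h/2-4 .
\]
So Theorem~\ref{main} implies the recursive bound as well.

\end{document}
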